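\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Equations with arbitrary negative time numbers in the Davey--Stewartson hierarchy: general solution and blow-up.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \textit{Theor.\ Math.\ Phys.}\ \textbf{221} (2024), 2022--2030, Pogrebkov derived an integrable system for the time with number $-2$ of the Davey--Stewartson hierarchy. We write down the system for every number $-n$ and, in the hyperbolic case, find its general solution by exact linearization of the characteristic initial-boundary value problem. For $n\geq2$ the two Hermitian forms of this problem behave in opposite ways. In one of them every solution is global. In the other every non-stationary solution blows up, and we find the asymptotics of the blow-up time for small data. We also identify the $1+1$ dimensional reductions with stationary flows that have positive numbers.
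\end{abstract}

\section{Introduction}
The method of commutator identities \cite{P08} starts from elements $A$, $B$, $\sigma$ of an associative algebra, where $\sigma^2=I$, $A$ commutes with $\sigma$, and $B$ anticommutes with it. The times are defined by $B_{t_k}=[A^k,B]$ and $B_{x_k}=[\sigma A^k,B]$. Positive $k$ lead to the Davey--Stewartson (DS) hierarchy, and for invertible $A$ one may take negative $k$ as well. To treat both negative families together we put $\sigma=\diag(1,-1)$, fix $n\geq1$ and $C=\diag(c_1,c_2)$ with $c_1c_2\neq0$, and set
\begin{equation}
B_s=[CA^{-n},B].\label{comm}
\end{equation}
So $s=t_{-n}$ for $C=I$ and $s=x_{-n}$ for $C=\sigma$. In the variables $\xi=t_1+x_1$, $\eta=t_1-x_1$ the block $F=B_{12}$ obeys $F_\xi=AF$ and $F_\eta=-FA$. Hence
\begin{equation}
\partial_s\partial_\xi^n\partial_\eta^nF=\bigl(d_1\partial_\eta^n+d_2\partial_\xi^n\bigr)F,\qquad d_1=c_1,\quad d_2=(-1)^{n-1}c_2.\label{lin}
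\end{equation}

Pogrebkov lifted (\ref{lin}) to a nonlinear integrable system for $n=1$ in \cite{P21} and for the time $x_{-2}$ in \cite{P24}. For general $n$, the form of the second Lax operator is indicated in \cite[Sec.~4]{P21}, without its coefficients or the equations of motion. Systems containing both $t_{-1}$ and $x_{-1}$ are studied in \cite{P26}. These works assume that the inverse problem is uniquely solvable, and they do not ask which solutions the dressing produces or how long these solutions exist. Algebraic aspects of negative flows are also treated in \cite{UT,T26,MY}.

In this article we obtain the following results.
\begin{enumerate}
\item For every $n$ we give the nonlinear system explicitly. For $n=2$ it is the system of \cite{P24}. We prove that it is locally equivalent to a first order system with quadratic nonlinearity (Theorem~\ref{Tlax}).
\item For real $\xi$ and $\eta$ (the case of DSI type, left aside in \cite{P24}) we linearize the characteristic initial-boundary value problem for arbitrary data and determine the exact interval of existence. Locally, every smooth solution comes from the dressing (Theorems~\ref{Tevol} and~\ref{Tlax}).
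\item For $n\geq2$ and vacuum boundary conditions we decide global existence for all data with the Hermitian symmetry $r=\kappa\bar q$ of the two potentials. If $\kappa=-1$, all solutions are global. If $\kappa=1$, all non-stationary solutions blow up. For data of size $\varepsilon$ that do not vanish at the corner of the domain, the blow-up time is asymptotic to $(\Lambda^{-1}\log(1/\varepsilon))^{n+1}$ with an explicit $\Lambda$ (Theorem~\ref{Tblow}). The condition $n\geq2$ is sharp. For the time $x_{-2}$ and $\kappa=1$, only the zero solution is global.
\item The reduction made in \cite{P24} gives, for every $n$, the stationary flow with number $+n$. In particular, the $1+1$ dimensional system found there is the stationary DS system.
\end{enumerate}

Several of our tools are classical. The dressing by a Marchenko type equation is due to Zakharov and Shabat \cite{ZS}. Theorem~\ref{Tinv} is a finite-rectangle version of Nizhnik's inverse problem for the nonstationary Dirac system \cite{N}, and Theorem~\ref{Tevol} is close to the solution of the three-wave equations by Cornille \cite{C} and Kaup \cite{K}. We prove both in full, because we need exact solvability statements. Flows generated by products of eigenfunctions, and their relation to negative flows, appear in \cite{O,ANP,A}. The passage between such products and ratios of differential operators is known from reductions of the KP hierarchy \cite{Kr,D}. To our knowledge, the results in item 3 have no earlier counterpart for these equations.

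Sec.~2 introduces the dressing operator, and Sec.~3 its time evolutions. The Lax pair and the equations of motion are given in Sec.~4. Sec.~5 treats global existence and blow-up, Sec.~6 the dimensional reduction, and Sec.~7 contains final remarks. Equation numbers of \cite{P24} refer to its arXiv version.

\section{Dressing procedure.}
Let $I_j=[0,\ell_j]$ and $\Sigma=I_1\times I_2$. Points of $\Sigma$ are denoted $y=(y_1,y_2)=(\xi,\eta)$. We realize $B$ as an integral operator in $L^2(I_1)\oplus L^2(I_2)$,
\begin{equation}
B=\begin{pmatrix}0&F\\G&0\end{pmatrix},
\end{equation}
with continuous kernels $F(\xi,\eta)$ and $G(\eta,\xi)$. Operators and their kernels are denoted by the same letters. Let $\Pi=\diag(\Pi_1,\Pi_2)$, where $\Pi_j$ is multiplication by the indicator of $[0,y_j]$. The operator $1-B\Pi$ is invertible exactly when the Fredholm determinant
\begin{equation}
\tau(y)=\det(1-F\Pi_2G\Pi_1)
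\end{equation}
is nonzero. We call $B$ \emph{regular} if $\tau$ has no zeros on $\Sigma$. For regular $B$ we define the \textbf{dressing operators} and the resolvent by
\begin{equation}
K=(1-B\Pi)^{-1},\qquad \widehat K=(1-\Pi B)^{-1},\qquad R=KB=B\widehat K.
\end{equation}
The blocks of $R$ have continuous kernels $R_{ij}(v,w)$, $v\in I_i$, $w\in I_j$, that depend on the parameter $y$. They are smooth in all arguments if $F$ and $G$ are smooth. The potentials are defined by
\begin{equation}
q(y)=R_{12}(\xi,\eta)=\bigl[(1-F\Pi_2G\Pi_1)^{-1}F\bigr](\xi,\eta),\qquad r(y)=R_{21}(\eta,\xi).\label{qr}
\end{equation}

Fix $m\geq1$. Let $f_j$ be continuous rows and $g_j$ continuous columns of length $m$, defined on $I_j$. If primes mark the operators at another point $y'$, then $K'-K=R'(\Pi'-\Pi)K$ and $\widehat K'-\widehat K=\widehat K(\Pi'-\Pi)R'$. Therefore
\begin{equation}
\begin{split}
\partial_{y_k}(Kf)_i(v)&=R_{ik}(v,y_k)\,(Kf)_k(y_k),\\
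\partial_{y_k}(g\widehat K)_j(w)&=(g\widehat K)_k(y_k)\,R_{kj}(y_k,w).
\end{split}\label{der}
\end{equation}
It follows that the rows $\Phi_j(y)=(Kf)_j(y_j)$ and the columns $\Psi_j(y)=(g\widehat K)_j(y_j)$ obey
\begin{equation}
\partial_\eta\Phi_1=q\Phi_2,\quad \partial_\xi\Phi_2=r\Phi_1,\qquad
\partial_\eta\Psi_1=r\Psi_2,\quad \partial_\xi\Psi_2=q\Psi_1.\label{dirac}
\end{equation}
Since $(Kf)_1=f_1+F\Pi_2(Kf)_2$, and similarly for the other components, they also obey
\begin{equation}
\Phi_1|_{\eta=0}=f_1,\quad \Phi_2|_{\xi=0}=f_2,\qquad \Psi_1|_{\eta=0}=g_1,\quad \Psi_2|_{\xi=0}=g_2.\label{bc}
\end{equation}

Differentiating the determinant gives
\[
\partial_\eta\log\tau=-\bigl[G\Pi_1(1-F\Pi_2G\Pi_1)^{-1}F\bigr](\eta,\eta)=-R_{22}(\eta,\eta).
\]
By (\ref{der}), applied to $f=B(\cdot,\eta)$, the $\xi$-derivative of $R_{22}(\eta,\eta)$ equals $qr$. As $\tau=1$ on the sides $\xi=0$ and $\eta=0$, we obtain
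\begin{equation}
\tau(\xi,\eta)=\exp\Bigl(-\int_0^\xi\!\!\int_0^\eta qr\,d\eta'd\xi'\Bigr).\label{tau}
\end{equation}

Now we turn to the direct problem. Given continuous $q$ and $r$, consider for $0\leq\eta\leq v\leq\ell_2$ the linear equations
\begin{equation}
\begin{split}
k_1(\xi,\eta;v)&=q(\xi,v)-\int_\eta^v q(\xi,\eta')k_2(\xi,\eta';v)\,d\eta',\\
k_2(\xi,\eta;v)&=\int_0^\xi r(\xi',\eta)k_1(\xi',\eta;v)\,d\xi'.
\end{split}\label{direct}
\end{equation}
Substituting the second into the first gives a Volterra equation in $\xi$. So there is a unique continuous solution, and it is smooth for smooth $q$, $r$. We put $F(\xi,v)=k_1(\xi,0;v)$. The kernel $G$ is defined in the same way, with $(\xi,q)$ and $(\eta,r)$ interchanged. We write $B=\mathcal S(q,r)$. Both $\mathcal S$ and the map (\ref{qr}) commute with restriction to a smaller rectangle that has the same corner $y=0$.

\begin{theorem}\label{Tinv}
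The map $\mathcal S$ is a bijection from the set of all pairs of continuous functions on $\Sigma$ onto the set of regular $B$. Its inverse is (\ref{qr}). For $\kappa=\pm1$, one has $r=\kappa\bar q$ if and only if $G=\kappa F^*$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $B$ be regular and let $q$, $r$ be given by (\ref{qr}). Take $m=1$, $f_1=F(\cdot,v)$, $f_2=0$. Then $Kf=R(\cdot,v)$, so $\Phi_1(\xi,v)=q(\xi,v)$. By (\ref{dirac}) and (\ref{bc}), the pair $\Phi_1,\Phi_2$ solves (\ref{direct}), and $\Phi_1(\xi,0)=F(\xi,v)$. The same argument applies to $G$. Thus $\mathcal S(q,r)=B$.

\emph{Step 2.} We show that $\mathcal S$ is injective. Suppose that two pairs have the same image, and let $\delta$ denote the difference of corresponding quantities. Use supremum norms with the weight $e^{-\lambda(\xi+\eta)}$ for the potentials and $e^{-\lambda(\xi+v)}$ for $k_j$. Put $\Delta=\|\delta q\|+\|\delta r\|$. Since $\eta\leq v$, Eqs.~(\ref{direct}) give
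\[
\|\delta k_2\|\leq c\lambda^{-1}\bigl(\Delta+\|\delta k_1\|\bigr),\qquad
\|\delta k_1-\delta q(\xi,v)\|\leq c\bigl(\lambda^{-1}\Delta+\|\delta k_2\|\bigr),
\]
with $c$ independent of $\lambda$. For large $\lambda$ it follows that $\|\delta k_1-\delta q(\xi,v)\|\leq c'\Delta/\lambda$. At $\eta=0$ we have $\delta k_1=\delta F=0$, so $\|\delta q\|\leq c'\Delta/\lambda$. The same bound holds for $\delta r$. Hence $\Delta=0$.

\emph{Step 3.} We show that $B=\mathcal S(q,r)$ is always regular. Let $\theta_*>0$ be the supremum of those $\theta\leq1$ for which $\tau$ has no zeros on $\theta\Sigma$. For $\theta<\theta_*$, Steps 1 and 2 applied to $\theta\Sigma$ show that (\ref{qr}) returns the original $q$ and $r$ there. By (\ref{tau}) and continuity, $|\tau|\geq\exp(-\iint_\Sigma|qr|)$ on $\theta_*\Sigma$. Therefore $\theta_*=1$ and $B$ is regular.

Finally, let $J=\diag(1,\kappa)$. The involution $B\mapsto JB^*J$ sends $\tau$ to $\bar\tau$, $R$ to $JR^*J$, and $(q,r)$ to $(\kappa\bar r,\kappa\bar q)$. The bijection matches the fixed points of these involutions, which proves the last assertion.
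\end{proof}

\section{Time evolutions of the dressing operator.}
We now let $f_j$ and $g_j$ depend continuously on $s\in\mathbb R$ and supplement (\ref{dirac}) by
\begin{equation}
q_s=\Phi_1\Psi_2,\qquad r_s=\Phi_2\Psi_1.\label{flow}
\end{equation}
Eqs.~(\ref{dirac}), (\ref{flow}) form a three-wave system with blocks of sizes $1,1,m$. In Sec.~4 we show that for $m=2n$ it is the nonlinear version of (\ref{lin}). The \emph{characteristic problem} is to find a continuous solution of (\ref{dirac}), (\ref{bc}), (\ref{flow}) on $\Sigma$ with given values $q_0$, $r_0$ at $s=0$.

Let $N$ be the operator with kernels $N_{ij}(v,w)=f_i(v)g_j(w)$. We split it as $N=N^{\rm a}+N^-+N^+$. Here $N^{\rm a}$ consists of the off-diagonal blocks, while $N^-$ and $N^+$ are the parts of the diagonal blocks with $w<v$ and $w>v$. The evolution of $B$ is defined by the linear equation
\begin{equation}
B_s=N^{\rm a}+N^-B+BN^+,\qquad B(0)=\mathcal S(q_0,r_0).\label{Bs}
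\end{equation}
This equation has bounded coefficients in the Banach space of continuous off-diagonal kernels, so it has a unique solution for all real $s$.

\begin{theorem}\label{Tevol}
For any continuous data the characteristic problem has a unique maximal solution. Its interval of existence is the connected component of $0$ in the set $\{s: B(s)\text{ is regular}\}$. On this interval $q$ and $r$ are given by (\ref{qr}), and $\Phi_j=(Kf)_j(y_j)$, $\Psi_j=(g\widehat K)_j(y_j)$. At a finite endpoint $\iint_\Sigma|qr|\to\infty$. The solution is smooth if the data are smooth.
\end{theorem}

\begin{proof}
By Theorem~\ref{Tinv}, $B(0)$ is regular. While $B(s)$ stays regular, (\ref{dirac}) and (\ref{bc}) hold by Sec.~2, and it remains to check (\ref{flow}).

Fix $y$ and restrict all kernels to the intervals $[0,y_1]$ and $[0,y_2]$. Since $N^-$ and $N^+$ are triangular, the restricted kernels again satisfy (\ref{Bs}). After the restriction $\Pi=1$, $K=\widehat K=1+R$, and $KB=BK=K-1$. Therefore
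\begin{align*}
R_s=KB_sK&=KN^{\rm a}K+KN^-(K-1)+(K-1)N^+K\\
&=KNK-KN^--N^+K.
\end{align*}
For $i\neq j$ the last two terms have the kernels
\begin{align*}
(KN^-)_{ij}(v,w)&=\int_w^{y_j}R_{ij}(v,v')N_{jj}(v',w)\,dv',\\
(N^+K)_{ij}(v,w)&=\int_v^{y_i}N_{ii}(v,v')R_{ij}(v',w)\,dv'.
\end{align*}
Both vanish at $v=y_i$, $w=y_j$. At this point $(KNK)_{ij}=\Phi_i\Psi_j$, which gives (\ref{flow}).

For given $q$ and $r$, Eqs.~(\ref{dirac}), (\ref{bc}) are linear Volterra equations. Their solution is unique and locally Lipschitz in $(q,r)$ for the supremum norm. Thus (\ref{flow}) is an ordinary differential equation in $C(\Sigma)^2$ with a locally Lipschitz right-hand side, and its solution is unique. At a finite endpoint of the stated interval $\tau$ vanishes at some point of $\Sigma$. By (\ref{tau}) this forces $\iint_\Sigma|qr|\to\infty$, so the solution cannot be continued. Smoothness follows from (\ref{direct}), (\ref{Bs}) and the smoothness of the resolvent.
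\end{proof}

The evolution (\ref{comm}) corresponds to a special choice of boundary values. Let $m=2n$, and introduce the rows
\[
e(v)=\Bigl(\frac{v^k}{k!}\Bigr)_{k=0}^{n-1},\qquad \check e(w)=\Bigl(\frac{(-w)^{n-1-k}}{(n-1-k)!}\Bigr)_{k=0}^{n-1}.
\]
The \emph{vacuum boundary values} are
\begin{equation}
f_1=(e,0),\quad f_2=(0,e),\qquad g_1=c_1(\check e,0)^T,\quad g_2=c_2(0,\check e)^T.\label{vac}
\end{equation}
For them $N^{\rm a}=0$ and $N_{jj}(v,w)=c_j(v-w)^{n-1}/(n-1)!$. Let $V$ be the operator of integration from $0$. Then (\ref{Bs}) reads $B_s=CV^nB-BC(-V^*)^n$. Both $V$ and $-V^*$ are right inverses of the derivative $A$, so this is a realization of (\ref{comm}). Let $V_1$ and $V_2$ denote integration of a kernel in $\xi$ and in $\eta$. Then
\begin{equation}
F(s)=e^{s\Omega}F_0,\quad G(s)=e^{(-1)^{n-1}s\Omega}G_0,\qquad \Omega=d_1V_1^n+d_2V_2^n,\label{Fs}
\end{equation}
and $F$ obeys (\ref{lin}). The operators $\Omega$ with different $n$ and $C$ commute. Hence all negative flows commute wherever they are defined, and (\ref{qr}) gives joint solutions for any finite set of negative times.

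\section{Lax pair and equations of motion.}
In this section all functions are smooth, $t=t_1$, $x=x_1$, and $D=\partial_t$. Let $u$ be a $2\times2$ matrix with $u_{12}=q$, $u_{21}=r$, and put $U=[\sigma,u]$. The Lax pair for the number $-n$ is $L\varphi=0$, $M\varphi=0$, where
\begin{equation}
\begin{gathered}
L=\partial_x-\sigma D+U,\qquad M=P\partial_s-Q,\\
P=\sum_{j=0}^{n}a_jD^j,\quad a_n=I,\qquad Q=\sum_{j=0}^{n-1}b_jD^j,
\end{gathered}\label{lax}
\end{equation}
and $a_j$, $b_j$ are $2\times2$ matrices. We put
\[
\widetilde U=U+[\sigma,a_{n-1}],\qquad \widetilde L=\partial_x-\sigma D+\widetilde U.
\]
The compatibility condition is $\widetilde LM=ML$. It splits into
\begin{equation}
\widetilde LP=PL,\qquad \widetilde LQ-QL+PU_s=0.\label{op}
\end{equation}
Collecting powers of $D$, with $a_{-1}=b_{-1}=0$, we get the equations of motion:
\begin{align}
&U_s=[\sigma,b_{n-1}],\label{e1}\\
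&a_{j,x}-\sigma a_{j,t}-[\sigma,a_{j-1}]+\widetilde Ua_j=\sum_{k=j}^{n}\binom kj a_k\,\partial_t^{k-j}U,\label{e2}\\
&b_{j,x}-\sigma b_{j,t}-[\sigma,b_{j-1}]+\widetilde Ub_j=\sum_{k=j}^{n-1}\binom kj b_k\,\partial_t^{k-j}U-\sum_{k=j}^{n}\binom kj a_k\,\partial_t^{k-j}U_s,\label{e3}
\end{align}
where $j=0,\ldots,n-1$.

For $n=1$ the substitution $a_0=\psi$, $b_0=C+u_s$ gives the systems of \cite{P21}. For $n=2$ the substitution
\[
a_1=\beta,\qquad a_0=\gamma,\qquad b_1=u_s,\qquad b_0=\alpha-\gamma_s
\]
turns (\ref{e2}) into Eqs.~(4.4), (4.5) of \cite{P24}, and (\ref{e3}) into Eqs.~(4.6), (4.7) there. The matrix $C$ does not enter (\ref{e1})--(\ref{e3}). It only selects the vacuum
\begin{equation}
U=0,\qquad P=D^n,\qquad Q=C.\label{vacuum}
\end{equation}
Thus $t_{-n}$ and $x_{-n}$ are governed by one system with two different backgrounds.

Let $m=2n$. Let $\Phi$ be the matrix with rows $\Phi_1,\Phi_2$, and $\Psi$ the matrix with columns $\Psi_1,\Psi_2$. Eqs.~(\ref{dirac}), (\ref{flow}) then read
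\begin{equation}
L\Phi=0,\qquad \Psi_x-\Psi_t\sigma-\Psi U=0,\qquad U_s=[\sigma,\Phi\Psi].\label{first}
\end{equation}
Denote by $W$ the $2n\times2n$ Wronski matrix with block rows $\Phi,\Phi_t,\ldots,\partial_t^{n-1}\Phi$. Where $\det W\neq0$, there is exactly one operator $P$ of the form (\ref{lax}) with $P\Phi=0$. We define
\begin{equation}
(a_0,\ldots,a_{n-1})=-(\partial_t^n\Phi)W^{-1},\qquad Q=P\circ\Phi D^{-1}\Psi,\label{PQ}
\end{equation}
where the product is taken in the algebra of formal pseudo-differential operators in $D$.

\begin{theorem}\label{Tlax}
Every solution of (\ref{first}) with $\det W\neq0$ gives by (\ref{PQ}) a solution of (\ref{e1})--(\ref{e3}). Conversely, every smooth solution of (\ref{e1})--(\ref{e3}) arises locally in this way. The pair $\Phi$, $\Psi$ is unique up to the change $\Phi\to\Phi h(s)$, $\Psi\to h(s)^{-1}\Psi$ with an invertible matrix $h(s)$.
\end{theorem}

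\begin{proof}
We use three observations. First, for any $2n\times2$ matrix $Z$,
\begin{equation}
\Phi D^{-1}Z=\sum_{k\geq0}D^{-k-1}\circ(\partial_t^k\Phi)Z,\label{exp}
\end{equation}
and the first $n$ coefficients on the right are the blocks of $WZ$. Second, if $P\Phi=0$, then $P\circ\Phi$ is divisible by $D$ on the right. So $P\circ\Phi D^{-1}Z$ is a differential operator of order at most $n-1$. Third, for $X=\Phi D^{-1}\Psi$ the Leibniz rule gives
\[
[L,X]=(L\Phi)D^{-1}\Psi+\Phi D^{-1}(\Psi_x-\Psi_t\sigma-\Psi U)-[\sigma,\Phi\Psi].
\]
Hence, whenever $\widetilde LP=PL$, $L\Phi=0$ and $Q=PX$, we have
\begin{equation}
\widetilde LQ-QL+PU_s=P\Bigl(U_s-[\sigma,\Phi\Psi]+\Phi D^{-1}(\Psi_x-\Psi_t\sigma-\Psi U)\Bigr).\label{key}
\end{equation}

Let (\ref{first}) hold and $\det W\neq0$. By the definition of $\widetilde U$, the difference $\widetilde LP-PL$ is a differential operator in $D$ alone, of order at most $n-1$. It annihilates $\Phi$, so it vanishes because $W$ is invertible. The second equation in (\ref{op}) now follows from (\ref{key}).

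Conversely, let (\ref{op}) hold. Take a fundamental solution $\Phi^0$ of the ordinary differential equation $P\Phi^0=0$, smooth in $x$ and $s$. Since $PL\Phi^0=\widetilde LP\Phi^0=0$, we have $L\Phi^0=\Phi^0Y(x,s)$ for some matrix $Y$. Choose an invertible solution $h_0(x,s)$ of $\partial_xh_0=-Yh_0$ and put $\Phi=\Phi^0h_0$. Then $P\Phi=L\Phi=0$ and $\det W\neq0$. These conditions fix $\Phi$ up to a right factor $h(s)$.

By (\ref{exp}) there is exactly one $\Psi$ for which $P^{-1}Q-\Phi D^{-1}\Psi$ has order at most $-n-1$. Then $Q-PX$ is a differential operator of negative order, so $Q=PX$. Now the bracket in (\ref{key}) must vanish. Its term of order zero gives the third equation in (\ref{first}). Its remaining part gives the second one, by (\ref{exp}) and the invertibility of $W$.
\end{proof}

The proof remains valid after the substitution $x\to ix$ used in \cite{P24}.

Theorems~\ref{Tevol} and~\ref{Tlax} give the general solution for real $\xi$, $\eta$. Indeed, take any smooth solution of (\ref{e1})--(\ref{e3}), lift it to (\ref{first}) on a small rectangle, and use its traces as data. By uniqueness it is given by (\ref{qr}), (\ref{Bs}) and (\ref{PQ}).

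The boundary values (\ref{vac}) always give $\det W\neq0$ near the edge $\xi=\eta=0$. To see this, note that by (\ref{dirac}) and induction the row $D^k\Phi_j$ equals $\partial_{y_j}^k\Phi_j$ plus a combination of the rows $\partial_{y_i}^l\Phi_i$ with $l<k$. On the edge these rows form a permutation matrix, so $\det W=\pm1$ there for all $s$.

These boundary values have a simple meaning. For $\Phi_j=f_j(y_j)$ and $\Psi_j=g_j(y_j)$, formula (\ref{exp}) gives $\Phi D^{-1}\Psi=CD^{-n}$, which is the vacuum (\ref{vacuum}). If $q_0$ and $r_0$ vanish near the sides $\xi=0$ and $\eta=0$, then by (\ref{Fs}) so do $q$ and $r$ at all times, and the solution equals the vacuum there.

Conversely, take a smooth solution of (\ref{e1})--(\ref{e3}) on $\Sigma$ that equals the vacuum near these two sides. Normalize its lift by $\Phi_j=f_j(y_j)$ near the corner. The lift continues uniquely over the simply connected set $\Sigma$ and satisfies (\ref{bc}) with the values (\ref{vac}). Thus our problem includes the Cauchy problem for compactly supported data, with the vacuum prescribed as $\xi\to-\infty$ and as $\eta\to-\infty$. Conditions of this kind are standard for the DSI equation \cite{FS}.

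\section{Global solutions and blow-up.}
From now on the boundary values are (\ref{vac}), and
\begin{equation}
c_1,c_2\in i^{n-1}\mathbb R\setminus\{0\},\qquad r_0=\kappa\bar q_0,\quad \kappa=\pm1.\label{real}
\end{equation}
For even $n$ this means that the time $t_{-n}$ or $x_{-n}$ is taken imaginary, as in \cite{P21}. We have $\bar d_j=(-1)^{n-1}d_j$, so (\ref{Fs}) preserves the relation $G=\kappa F^*$. Hence $r=\kappa\bar q$ at all times.

We write $\|F\|$ for the operator norm and $\|\cdot\|_2$ for the $L^2$ norm of a function of $y$. Put $F_y=\Pi_1F\Pi_2$. Then $\tau(y)=\det(1-\kappa F_yF_y^*)$, and (\ref{tau}) gives
\begin{equation}
\|q(s)\|_2^2=-\kappa\log\det\bigl(1-\kappa F(s)F(s)^*\bigr).\label{mass}
\end{equation}
For $\kappa=-1$ we have $\tau\geq1$, so $B$ is always regular. For $\kappa=1$, $B$ is regular if and only if $\|F\|<1$, because $\|F_y\|$ grows continuously from $0$ to $\|F\|$ along the diagonal of $\Sigma$.

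Let $\theta_j=\arg d_j\in(-\pi,\pi]$, and put
\begin{equation}
\rho=\frac1{n+1},\qquad \mu_j=|d_j|\cos^{n+1}(\rho\theta_j),\qquad
\Lambda=(n+1)\sum_{j=1}^2\Bigl(\frac{\mu_j\ell_j^n}{n^n}\Bigr)^{\rho}.\label{Lambda}
\end{equation}
For $n\geq2$ both $\mu_j$ are positive.

\begin{theorem}\label{Tblow}
Let $n\geq2$, let (\ref{real}) hold, and let $q_0$ be continuous on $\Sigma$.
\begin{enumerate}
\item[(i)] If $\kappa=-1$, the solution exists for all real $s$. Unless $q$ is independent of $s$, the norm $\|q(s)\|_2$ is unbounded on each half-line $\pm s\geq0$.
\item[(ii)] If $\kappa=1$ and $q$ is not independent of $s$, then $\|q(s)\|_2$ becomes infinite at a finite positive time and at a finite negative time. These times are the positive and the negative root of $\|e^{s\Omega}F_0\|=1$ nearest to zero.
\item[(iii)] Let $\kappa=1$ and $q_0=\varepsilon\chi$, where $\chi$ is fixed and $\chi(0,0)\neq0$. Then the positive blow-up time satisfies
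\begin{equation}
T(\varepsilon)=(1+o(1))\Bigl(\frac1\Lambda\log\frac1\varepsilon\Bigr)^{n+1},\qquad\varepsilon\to+0.\label{life}
\end{equation}
\end{enumerate}
\end{theorem}

The proof rests on the growth of the linear evolution (\ref{Fs}).

\begin{lemma}\label{Lgrowth}
Let $n\geq2$.
\begin{enumerate}
\item[(a)] For $s\geq0$ we have $\|F(s)\|\leq e^{\Lambda s^\rho}\|F_0\|_2$. For complex $s$ we have $\|F(s)\|\leq e^{c|s|^\rho}\|F_0\|_2$ with a constant $c$.
\item[(b)] Let $F_0=\varepsilon\chi+O(\varepsilon^3)$ uniformly on $\Sigma$, with $\chi$ continuous and $\chi(0,0)\neq0$. For every $\Lambda'<\Lambda$ there are $s_0$ and $\varepsilon_0>0$ such that $\|F(s)\|\geq\varepsilon e^{\Lambda's^\rho}$ for all $s\geq s_0$ and $0<\varepsilon\leq\varepsilon_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $F_0$ by zero to the quadrant $y_1,y_2\geq0$ and define $F(s)$ there by (\ref{Fs}). This does not change $F(s)$ on $\Sigma$, and $\|F(s)\|$ still denotes the norm of its restriction to $\Sigma$. The operator $\Omega$ is bounded in $L^2$ with any decaying exponential weight. Under the Laplace transform it becomes multiplication by $d_1p_1^{-n}+d_2p_2^{-n}$.

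Parametrize the line $\Re p=\lambda>0$ by $p=\lambda e^{i\phi}/\cos\phi$, $|\phi|<\pi/2$. Then
\[
\Re(d_jp^{-n})=|d_j|\lambda^{-n}\cos^n\phi\,\cos(\theta_j-n\phi).
\]
This function tends to zero at the ends of the interval. Its critical points are $\phi=\rho(\theta_j+k\pi)$, $k\in\mathbb Z$, and its values there are $(-1)^k|d_j|\lambda^{-n}\cos^{n+1}\phi$. So the maximum is attained at $k=0$ and equals $\mu_j\lambda^{-n}$.

For $\lambda=(\lambda_1,\lambda_2)$ with positive entries put $H(\lambda)=\mu_1\lambda_1^{-n}+\mu_2\lambda_2^{-n}$. Let $s>0$ and $\nu=s^\rho$. Since $s\nu^{-n}=\nu$, the Plancherel theorem gives
\begin{equation}
\|e^{-\nu\lambda\cdot y}F(s)\|_2\leq e^{\nu H(\lambda)}\|F_0\|_2.\label{L2}
\end{equation}
The minimum of $H(\lambda)+\lambda\cdot\ell$ equals $\Lambda$. This proves (a) for positive $s$. For complex $s$ we replace $\mu_j$ by $|d_j|$.

For (b) we use exponential tilting, as in the theory of large deviations. Apply (\ref{L2}) with $\lambda_j-1/\nu$ in place of $\lambda_j$. The Cauchy--Schwarz inequality then gives, for fixed $\lambda$ and large $\nu$,
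\begin{equation}
\|e^{-\nu\lambda\cdot y}F(s)\|_{L^1}\leq c\,e^{\nu H(\lambda)}\|F_0\|_2.\label{L1}
\end{equation}
Fix a small $\delta>0$ and put $\ell_j'=\ell_j-\delta$. Let $\lambda$ minimize $H(\lambda)+\lambda\cdot\ell'$, so that $\nabla H(\lambda)=-\ell'$. Let $p_j$ be the point of the line $\Re p_j=\lambda_j$ at which the maximum found above is attained. Consider the integral over the quadrant
\[
\mathcal I=\iint e^{-\nu p\cdot y}F(s,y)\,dy.
\]
Its modulus equals $e^{\nu H(\lambda)}|\widehat F_0(\nu p)|$, where $\widehat F_0$ is the Laplace transform of $F_0$. By dominated convergence,
\[
\nu^2p_1p_2\widehat F_0(\nu p)=\varepsilon\bigl(\chi(0,0)+o(1)+O(\varepsilon^2)\bigr),
\]
where $o(1)$ refers to $\nu\to\infty$ and does not depend on $\varepsilon$. So for large $\nu$ and small $\varepsilon$,
\begin{equation}
|\mathcal I|\geq c\,\varepsilon\nu^{-2}e^{\nu H(\lambda)},\qquad c>0.\label{Ilow}
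\end{equation}

The main part of $\mathcal I$ comes from the square $S=\{|y_j-\ell_j'|\leq\delta,\ j=1,2\}\subset\Sigma$. Indeed, its complement is covered by the four regions $\pm(y_j-\ell_j')>\delta$. For such a region let $\lambda'$ be obtained from $\lambda$ by the change $\lambda_j\to\lambda_j\mp\alpha$. In this region
\[
e^{-\nu\lambda\cdot y}\leq e^{-\nu\lambda'\cdot y}e^{-\nu\alpha(\delta\pm\ell_j')}.
\]
For a small fixed $\alpha>0$ we also have $H(\lambda')\leq H(\lambda)\pm\alpha\ell_j'+\alpha\delta/2$. By (\ref{L1}) the region contributes $O(\varepsilon e^{\nu(H(\lambda)-\alpha\delta/2)})$, which is negligible compared with (\ref{Ilow}).

The integral over $S$ is a matrix element of the operator $F(s)$ between two truncated exponentials. Its modulus is therefore at most
\[
2\delta\,\|F(s)\|\exp\bigl(-\nu\lambda\cdot\ell'+\nu\delta(\lambda_1+\lambda_2)\bigr).
\]
Together with (\ref{Ilow}) this gives
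\[
\|F(s)\|\geq c'\varepsilon\nu^{-2}\exp\Bigl(\nu\bigl(H(\lambda)+\lambda\cdot\ell'-\delta(\lambda_1+\lambda_2)\bigr)\Bigr).
\]
The coefficient of $\nu$ in the exponent tends to $\Lambda$ as $\delta\to0$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tblow}]
Suppose that $\|F(s)\|$ is bounded on one of the half-lines $\pm s\geq0$. Let $h(s)$ be any matrix element of $F(s)$. By Lemma~\ref{Lgrowth}(a), $h(\pm z^2)$ is an entire function of $z$ of order at most $2/(n+1)<1$, and it is bounded on the real axis. By the Phragm\'en--Lindel\"of principle it is bounded in both half-planes, hence constant. So $F$, and with it $q$, is independent of $s$. Thus for a non-stationary solution $\|F(s)\|$ is unbounded on each half-line.

For $\kappa=-1$, global existence follows from Theorem~\ref{Tevol} and $\tau\geq1$. By (\ref{mass}), $\|q\|_2^2\geq\log(1+\|F\|^2)$. This proves (i).

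For $\kappa=1$, Theorem~\ref{Tinv} gives $\|F_0\|<1$. So $\|F(s)\|$ reaches $1$ in both directions of time, and (ii) follows from Theorem~\ref{Tevol}.

For (iii), Eqs.~(\ref{direct}) give $F_0=\varepsilon\chi+O(\varepsilon^3)$. Part (a) of the lemma yields $\Lambda T^\rho\geq\log(1/\varepsilon)-O(1)$. Part (b) yields $\Lambda'T^\rho\leq\log(1/\varepsilon)$ for every $\Lambda'<\Lambda$ and all small $\varepsilon$. This is (\ref{life}).
\end{proof}

For the time $x_{-2}$ of \cite{P24} we have $C=i\sigma$ and $d_1=d_2=i$. In this case
\[
\Lambda=3^{3/2}\,2^{-5/3}\bigl(\ell_1^{2/3}+\ell_2^{2/3}\bigr),\qquad T(\varepsilon)\sim\Lambda^{-3}\log^3(1/\varepsilon).
\]

The condition $n\geq2$ cannot be dropped. For $n=1$ and $c_1,c_2<0$ we have $F(s)=e^{sc_1V}F_0e^{sc_2V^*}$. Both exponentials are contractions for $s\geq0$, because $V+V^*\geq0$. So in this case every solution with $\kappa=1$ exists for all $s\geq0$.

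On an unbounded domain the breakdown for $n\geq2$ is immediate. By a solution on a half-strip we mean one that solves the problem on each rectangle with corner $y=0$ contained in it.

\begin{theorem}\label{Tstrip}
Let $n\geq2$, let (\ref{real}) hold, and let $q_0\not\equiv0$ be continuous on the half-strip $[0,\infty)\times I_2$. If $\kappa=1$, there is no solution on the half-strip for any time interval of positive length containing $0$. If $\kappa=-1$, the solution is global, but its $L^2$ norm over the half-strip is finite for at most one value of $s$.
\end{theorem}

\begin{proof}
Global existence for $\kappa=-1$ holds on each rectangle by Theorem~\ref{Tblow}. Suppose that one of the other assertions fails. After a shift of time, $F_0\neq0$ and $F(s)$ are then bounded operators from $L^2(I_2)$ to $L^2(0,\infty)$ for some $s\neq0$. For $\kappa=1$ this follows from the bound $\|F\|<1$ on each rectangle, and for $\kappa=-1$ from (\ref{mass}).

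Choose $h$ with $k=F_0h\neq0$. By (\ref{Fs}),
\[
e^{sd_1V^n}k=F(s)\,e^{-sd_2(V^*)^n}h\in L^2(0,\infty).
\]
So the Laplace transforms $\widehat k(p)$ and $\exp(sd_1p^{-n})\widehat k(p)$ both belong to the Hardy space $H^2$ of the right half-plane. Their quotient $\exp(sd_1p^{-n})$ is therefore of bounded type. Consequently $\Re(sd_1p^{-n})$ is a difference of two positive harmonic functions (see \cite[Ch.~II]{G}). By Harnack's inequality it is $O(1/|p|)$ as $p\to0$ along each ray in the half-plane. This is false for $n\geq2$.
\end{proof}

In particular, Theorem~\ref{Tstrip} applies to every nonzero continuous datum with compact support in the plane, with the vacuum conditions described at the end of Sec.~4.

\section{Dimensional reduction}
The reduction of \cite[Sec.~5]{P24} makes all coefficients of the Lax pair independent of $s$ and gives $Q$ its vacuum value. Let us impose the same conditions for arbitrary $n$: $U_s=0$, $P_s=0$, $Q=C$. The second equation in (\ref{op}) becomes $\widetilde L=CLC^{-1}$, and the first one then becomes
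\begin{equation}
[L,\,C^{-1}P]=0.\label{stat}
\end{equation}
Conversely, let $P$ be independent of $s$ and obey (\ref{stat}). The coefficient of $D^n$ in (\ref{stat}) gives $CUC^{-1}=\widetilde U$, so (\ref{op}) holds with $Q=C$. Here $C^{-1}P=C^{-1}D^n+\ldots$ is a differential operator of order $n$. Thus (\ref{stat}) is the stationary equation of the DS flow with the \emph{positive} number $n$, up to the lower flows that enter through integration constants. On the linear level this reflects the equivalence of the conditions $[CA^{-n},B]=0$ and $[C^{-1}A^n,B]=0$.

Take $n=2$ and $C=\sigma$, and let $\gamma_1$, $\gamma_2$ be the diagonal entries of $a_0$. In the variables $\xi$, $\eta$ the system (5.10), (5.11) of \cite{P24} reads
\begin{equation}
\begin{gathered}
q_{\xi\xi}+q_{\eta\eta}+(\gamma_1+\gamma_2)q=0,\qquad r_{\xi\xi}+r_{\eta\eta}+(\gamma_1+\gamma_2)r=0,\\
\partial_\eta\gamma_1=-2(qr)_\xi,\qquad \partial_\xi\gamma_2=-2(qr)_\eta.
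\end{gathered}
\end{equation}
This is the DS system with the time derivatives omitted.

It remains to determine when the problem of Sec.~5 has stationary solutions, which are the only exceptions in Theorem~\ref{Tblow}. Under (\ref{real}) the ratio $d_1/d_2$ is real.

\begin{proposition}
The problem of Sec.~5 on $\Sigma$ has a nonzero solution with $q$ independent of $s$ if and only if $d_1/d_2<0$.
\end{proposition}

\begin{proof}
The solution is stationary exactly when $\Omega F_0=0$. Assume this, and extend $F_0$ by zero to $\mathcal O=(-\infty,\ell_1)\times(-\infty,\ell_2)$. Applying $\partial_\xi^n\partial_\eta^n$, we get in the sense of distributions on $\mathcal O$
\[
\prod_{\omega}(\partial_\xi-\omega\partial_\eta)\,F_0=0,
\]
where $\omega$ runs over the roots of $\omega^n=-d_1/d_2$.

If $d_1/d_2>0$, no root is positive. Consider a distribution on $\mathcal O$ that vanishes for $\xi<0$ and is annihilated by one of the factors. For non-real $\omega$ it is real analytic. For $\omega<0$ it is constant along the lines with direction $(1,|\omega|)$, and each of these lines enters the region $\xi<0$ within $\mathcal O$. In both cases the distribution is zero. Removing the factors one at a time gives $F_0=0$.

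If $d_1/d_2<0$, let $\omega$ be the positive root. Put $F_0=h(\omega\xi+\eta)$, where $h\neq0$ is smooth and supported in the open interval between $\max(\omega\ell_1,\ell_2)$ and $\omega\ell_1+\ell_2$. Then $V_1^nF_0=\omega^{-n}V_2^nF_0$, so $\Omega F_0=0$. For small $h$ the operator $B$ is regular for both signs of $\kappa$.
\end{proof}

We have $d_1/d_2=(-1)^n$ for $x_{-n}$ and $d_1/d_2=(-1)^{n-1}$ for $t_{-n}$. Therefore, for $\kappa=1$, \emph{every nonzero solution blows up in both directions of time} for each of the flows $x_{-2},t_{-3},x_{-4},t_{-5},\ldots$. The first of them is the equation of \cite{P24}.

\section{Conclusion}
Every negative time of the DS hierarchy is described by the system (\ref{e1})--(\ref{e3}), or by its first order form (\ref{first}). In the hyperbolic case the solvability of the inverse problem need not be assumed: it holds exactly as long as the solution of (\ref{first}) exists. The number $-2$ is the first at which the linear evolution is an entire function of time of order less than $1/2$. This is the reason why all non-stationary solutions with $\kappa=1$ blow up.

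Theorems~\ref{Tevol}, \ref{Tblow} and~\ref{Tstrip} concern real characteristics and boundary conditions of the type (\ref{bc}). We make no claim about the Cauchy problem in the elliptic case or under other conditions at infinity. Global existence for $\kappa=-1$ refers to the potential $q$ and to the fields $\Phi$, $\Psi$. The auxiliary coefficients $a_j$ and $b_j$ are recovered from them by (\ref{PQ}) and may be singular at the zeros of $\det W$.

\end{document}
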